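\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Alt}{\operatorname{Alt}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Quadratic polynomials with a given preperiodic point \\
and the monodromy of dynatomic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
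For $z$ in a number field $K$, let $S_z(K)$ be the set of $t\in K$ for which $z$ has finite orbit under $x^2+t$. Fu and Stoll determined $\#S_z(\Q)$ under a conjecture of Flynn, Poonen, and Schaefer. We prove unconditional bounds that are uniform in $K$. If there are $s$ places with $|2z|_v>1$ and the height of $2z$ is at least $Cs\log 2s$, then the sizes of all these orbits add up to $O(\log s)$, and $\#S_z(K)=O(\log s/\log\log s)$. Both orders of magnitude are optimal. The proof combines Runge's method with a lower bound for the monodromy of fiber products of dynatomic curves over the $z$-line. We obtain this bound from the real points of these curves and from their reduction modulo $2$ and $4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and write $f_t(x)=x^2+t$. We denote by $N(z,t)$ the cardinality of the orbit $\{f_t^i(z):i\ge0\}$, and for $z\in K$ we put
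\[ S_z(K)=\{t\in K: N(z,t)<\infty\}\,. \]
The Uniform Boundedness Conjecture of Morton and Silverman \cite{MS} would bound $\#S_z(K)$ in terms of $[K:\Q]$. Over $\Q$ there is a sharper prediction, due to Flynn, Poonen, and Schaefer \cite{FPS}.

\begin{conjecture}\label{C:FPS}
For $t\in\Q$, every rational cycle of $f_t$ has length at most $3$.
\end{conjecture}

Cycles of length $4$ and $5$ are excluded in \cite{Morton} and \cite{FPS}. Fu and Stoll \cite{FS} counted, for every $z\in\Q$, the $t\in S_z(\Q)$ for which $z$ has eventual period at most $3$. Assuming Conjecture~\ref{C:FPS}, this determines $\#S_z(\Q)$ and shows that it is at most $7$.

Much less is available without a conjecture. Zhang \cite{Zhang} has recently proved uniform boundedness over a fixed number field for $x^d+t$ with $d\ge4$, but his result for $d=2$ is conditional. Over a fixed field, Benedetto \cite{Benedetto} bounds each single orbit by $O(s\log s)$, where $s$ is the number of bad places. This gives $\#S_z(K)\le\exp(O(s\log s))$.

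We bound all the orbits of $z$ simultaneously.

\begin{theorem}\label{T:main}
There is an effective absolute constant $C$ with the following property. Let $K$ be a number field and let $z\in K$. Let $h$ be the absolute logarithmic height of $2z$, and suppose that $|2z|_v>1$ for at most $s$ places $v$ of $K$, where $s\ge1$.
\begin{enumerate}[\upshape(1)]
\item If $h\ge Cs\log 2s$, then
\[ \sum_{t\in S_z(K)}N(z,t)\le C\log 2s
   \qquad\text{and}\qquad
   \#S_z(K)\le C\,\frac{\log 3s}{\log\log 3s}\,. \]
\item If $h\ge C$, then $\#S_z(K)\le Cs\log 2s$.
\item Both bounds in \textup{(1)} are optimal up to the value of $C$: as $s\to\infty$, there are pairs $(K,z)$ as above, with $h$ arbitrarily large, such that $\#S_z(K)\ge(1-o(1))\log s/\log\log s$ and $\sum_t N(z,t)\gg\log s$.
\end{enumerate}
\end{theorem}

For $K=\Q$, part~(2) gives $\#S_z(\Q)\ll s\log 2s$ for every $z$, since the sets $S_z(\Q)$ are finite and only finitely many $z$ have $h<C$. If $2z\in\Q$ has exactly $s$ places with $|2z|_v>1$, then its denominator is at least $s!$, so $h\ge(1-o(1))s\log s$. The hypothesis in~(1) therefore asks only for a constant factor more than is automatic. We have not been able to remove that factor, and we do not prove that $\#S_z(\Q)$ is bounded. For small $s$, however, the method removes Conjecture~\ref{C:FPS} from the theorem of Fu and Stoll.

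\begin{corollary}\label{C:exact}
There is an effective constant $C$ such that the following holds for every $z\in\Q$ of height at least $C$ whose denominator has at most $25$ distinct prime factors.
\begin{enumerate}[\upshape(1)]
\item $\#S_z(\Q)=6$ if $z=2a/(a^2-1)$ or $z=(a^2+1)/(a^2-1)$ with $a\in\Q$.
\item $\#S_z(\Q)=5$ if $\pm z=(a^3-a-1)/(2a(a+1))$ with $a\in\Q$.
\item $\#S_z(\Q)=4$ in all other cases.
\end{enumerate}
\end{corollary}

The point here is effectivity; with an ineffective constant, the corollary follows from \cite{Benedetto}, \cite{FS} and Faltings's theorem.

Runge's method reduces Theorem~\ref{T:main}(1) to a question about function fields, and most of our work goes into answering it.

\begin{theorem}\label{T:geom}
Let $z$ be an indeterminate, and let $\cA$ be a finite set of elements $t\in\overline{\C(z)}$ with $N(z,t)<\infty$. Then
\[ \sum_{t\in\cA}N(z,t)\ll 1+\log\,[\C(z)(\cA):\C(z)]\,. \]
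\end{theorem}

This is sharp, because $t$ has degree less than $2^{N(z,t)}$ over $\C(z)$. When $\cA$ has one element, Theorem~\ref{T:geom} follows from the irreducibility of the dynatomic curves, due to Bousch \cite{Bousch}. He also found their monodromy over the $t$-line; see \cite{Gao}. We need the other projection, whose fibers are not preserved by the dynamics.

Several of our tools have well-known origins. The expansions of the dynatomic curves at infinity appear in \cite{Bousch} and were used by Doyle and Poonen \cite{DP} to bound gonality. Runge's method was applied to modular curves by Bilu and Parent \cite{BP}. Our non-vanishing argument borrows the idea of flat extensions of moment matrices from Curto and Fialkow \cite{CF}, and our proof of double transitivity by divided differences follows Abhyankar \cite{Abhyankar}. Theorem~\ref{T:main}(2) is Benedetto's argument, carried over to the parameter line.

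In Section~\ref{S:Runge} we deduce Theorem~\ref{T:main} from Theorem~\ref{T:geom} and prove Corollary~\ref{C:exact}. Section~\ref{S:prop} collects properties of the dynatomic curves and relates them to the Carlitz module. Sections~\ref{S:real} and~\ref{S:2adic} restrict the intermediate covers of these curves by a real and a $2$-adic argument. Section~\ref{S:group} completes the proof of Theorem~\ref{T:geom}. All implied constants are absolute and effective.

\section{Proof of Theorem \ref{T:main}}\label{S:Runge}

We let $|\cdot|_v$ extend the usual absolute values on $\Q$ and put $n_v=[K_v:\Q_v]/[K:\Q]$, so that $h=\sum_v n_v\log^+|2z|_v$. We call $v$ \emph{large} if $v$ is finite and $|2z|_v>1$, or if $v$ is archimedean and $|2z|_v\ge20$.

Put $Y=2z$, $a_i=f_t^i(z)-z$ and $u=a_1=t+z^2-z$. Then
\begin{equation}\label{E:a}
 a_0=0\,,\qquad a_{i+1}=a_i^2+Ya_i+u\,.
\end{equation}
For $i\ge1$, the polynomial $a_i\in\Z[Y,u]$ is monic of degree $2^{i-1}$ in $u$. If $t\in S_z(K)$, then applying \eqref{E:a} to a largest $|a_i|_v$ gives
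\begin{equation}\label{E:size}
 |a_i|_v\le\max(1,|2z|_v)\quad(v\text{ finite}),\qquad
 |a_i|_v\le3\max(1,|2z|_v)\quad(v\text{ archimedean}).
\end{equation}
In particular, $S_z(K)$ is finite. In terms of $q=1/Y$ and $b_i=-qa_i$, the recursion reads
\begin{equation}\label{E:b}
 b_0=0\,,\qquad b_i(1-b_i)=q(b_{i+1}-b_1)\,.
\end{equation}
An \emph{itinerary} is an eventually periodic sequence $\alpha=(\alpha_i)_{i\ge0}$ of zeros and ones with $\alpha_0=0$. A sequence has \emph{type} $(m,n)$ if its exact preperiod is $m$ and its exact period is $n$.

\begin{lemma}\label{L:series}
For every itinerary $\alpha$, the system \eqref{E:b} has a unique solution $b_i^\alpha\in\alpha_i+q\Z[[q]]$. The sequence $(b_i^\alpha)_i$ has the same type as $\alpha$, and $b_i^\alpha$ converges and is bounded by $5/4$ on the complex disk $|q|<1/8$.

If $v$ is large and $t\in S_z(K)$, then there is a unique itinerary $\alpha=\alpha(t,v)$ such that $b_i=b_i^\alpha(1/2z)$ in $K_v$ for all $i$. It has the same type as the orbit of $z$, and $|b_i-\alpha_i|_v\le2|2z|_v^{-1}$. The factor $2$ can be omitted when $v$ is finite.
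\end{lemma}

\begin{proof}
With $e_i=b_i-\alpha_i$, the system becomes $e_i=(-1)^{\alpha_i}(e_i^2+q(b_{i+1}-b_1))$. The right hand side is a contraction of the ball $\sup|e_i|\le|q|$ in the non-archimedean case $|q|<1$, which includes the formal case. It is a contraction of the ball $\sup|e_i|\le1/4$ in the archimedean case $|q|\le1/8$, and there the fixed point satisfies $|e_i|\le2|q|$. Iterating from $0$ gives the series and their bounds.

Now let $t\in S_z(K)$, let $v$ be large, and put $B=\max|b_i|_v$. If $v$ is finite, then \eqref{E:b} gives $B\le1$ and $|b_i(1-b_i)|_v\le|q|_v$. If $v$ is archimedean, it gives $B\le1+2|q|_v$ and $|b_i(1-b_i)|_v\le0.11$. In both cases $(b_i)$ lies in exactly one of the balls above.

Finally, $b_i=b_j$ implies $\alpha_{i+l}=\alpha_{j+l}$ for all $l\ge0$. The converse follows by iterating the identity $(b_i-b_j)(1-b_i-b_j)=q(b_{i+1}-b_{j+1})$. So the types agree.
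\end{proof}

For $z=Y/2$ an indeterminate, we put
\[ u_\alpha=-Yb_1^\alpha\in\Z((q))\,,\qquad t_\alpha=u_\alpha+z-z^2\,. \]
These series are distinct for distinct $\alpha$. There are $2^{m+n-1}$ itineraries with $\alpha_{i+n}=\alpha_i$ for all $i\ge m$, so they give all roots of $a_{m+n}-a_m$. Hence the $t_\alpha$ are precisely the elements considered in Theorem~\ref{T:geom}.

\begin{proposition}\label{P:Runge}
Let $\Sigma$ be a set of at most $s$ large places and put $h_\Sigma=\sum_{v\in\Sigma}n_v\log|2z|_v$. Let $c,j,k$ be positive integers, and put
\[ d=4c+2\,,\qquad \ell=j+k\,,\qquad \rho=\frac{s\ell}{k-d}\,. \]
Assume that $k>d$, that $2^c>2\rho$, and that
\begin{equation}\label{E:hyp}
 \ell h_\Sigma-kh>C_1s\ell(\ell+\log s)\,,
\end{equation}
where $C_1$ is a suitable absolute constant. Then for some $v\in\Sigma$, the series $t_{\alpha(t,v)}$ with $t\in S_z(K)$ together generate an extension of $\C(Y)$ of degree at most $\rho$.
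\end{proposition}

\begin{proof}
For each $t\in S_z(K)$, with orbit of type $(m,n)$, we introduce variables $X_{t,i}$ for $1\le i<m+n$, and we put $X_{t,0}=0$ and $X_{t,m+n}=X_{t,m}$. Let $B$ be the $K[Y]$-algebra generated by all these variables, subject to
\[ X_{t,i}^2=-YX_{t,i}+X_{t,i+1}-X_{t,1}\,. \]
The orbits of $z$ define a $K$-point $P$ of $B$ with $Y(P)=2z$. We write $X_I$ for the product of a set $I$ of variables. By Hensel's lemma, each assignment $\varepsilon$ of zeros and ones to the variables determines a homomorphism $\varphi_\varepsilon\colon B\to K((q))$ with $-q\varphi_\varepsilon(X_{t,i})\equiv\varepsilon_{t,i}\bmod q$. The $X_I$ span $B$, and the square matrix $(q^{|I|}\varphi_\varepsilon(X_I))$ is invertible modulo $q$. So the $X_I$ are a basis, and $B\otimes K(Y)$ is an \'etale algebra that is split by the $\varphi_\varepsilon$. By Lemma~\ref{L:series}, each $v\in\Sigma$ gives one of these homomorphisms, namely $X_{t,i}\mapsto-Yb_i^{\alpha(t,v)}$. Let $E$ be the set of $\varepsilon$ obtained in this way; then $\#E\le s$.

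Let $V_i$ be the $K$-span of the $Y^lX_I$ with $l+|I|\le i$, and let $U_i$ be the $K(Y)$-span of the $X_I$ with $|I|\le i$. Both filtrations are compatible with multiplication.

\smallskip
\emph{Step 1. If $F\in V_k$ and $\varphi_\varepsilon(F)=O(q^j)$ for all $\varepsilon\in E$, then $F(P)=0$.}
The hypothesis is a system of at most $s\ell$ linear equations in the coefficients of $F$. By Lemma~\ref{L:series} and Cauchy's estimate, its entries are integers of size at most $10^\ell$. By Cramer's rule, the solution space is spanned by integral vectors with at most $s\ell+1$ nonzero entries, each of size at most $(s\ell\,10^\ell)^{s\ell}$. We may assume that $F$ is such a vector. The sum $\|F\|$ of the absolute values of its coefficients then satisfies $\log\|F\|\ll s\ell(\ell+\log s)$.

We have $|F(P)|_v\le|2z|_v^{-j}$ for $v\in\Sigma$, and $|F(P)|_v\le\max(1,|2z|_v)^k$ for $v\notin\Sigma$, in both cases up to a factor $10^\ell\|F\|$ when $v$ is archimedean. Here we use the Schwarz lemma and \eqref{E:size}. If $F(P)\ne0$, the product formula gives $\ell h_\Sigma-kh\le\log(10^\ell\|F\|)$, contrary to \eqref{E:hyp}.

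\smallskip
\emph{Step 2. A linear form of small rank.}
By Step~1, there are $\omega_\varepsilon\in q^{1-j}K[[q]]$ such that $F(P)$ is the constant term of $\sum_{\varepsilon\in E}\omega_\varepsilon\varphi_\varepsilon(F)$ for all $F\in V_k$. Put
\[ \eta_\varepsilon=(Y-2z)\omega_\varepsilon=O(q^{-j})\,,\qquad
   \Theta(F)=\sum_{\varepsilon\in E}\eta_\varepsilon\varphi_\varepsilon(F)\,. \]
Taking $F=1$ shows that some $\eta_\varepsilon$ has a pole. The constant term of $\Theta(F)$ vanishes for $F\in V_{k-1}$. Applying this to $F=Y^lX_I$, we find that
\begin{equation}\label{E:pi}
 \Theta(X_I)=\pi(X_I)+O(q^{k-|I|})\quad\text{with }\pi(X_I)\in K[Y]\,,\qquad |I|\le d\,.
\end{equation}
Extend $\pi$ to a $K(Y)$-linear form on $U_d$, and for $0\le i\le d$ let
\[ Z_i=\{F\in U_i:\pi(FU_{d-i})=0\}\,. \]
Then $Z_iU_l\subseteq Z_{i+l}$ for $i+l\le d$. The matrix $(\pi(X_IX_J))$ with $|I|\le i$ and $|J|\le d-i$ is the sum of $(\Theta(X_IX_J))$, which has rank at most $s$ and entries $O(q^{-j-d})$, and a matrix with entries $O(q^{k-d})$. So a minor of size $r\ge s$ is $O(q^{r(k-d)-s\ell})$. It is also a polynomial in $Y$, and hence vanishes if $r>\rho$. This shows that $\dim U_i/Z_i\le\rho$.

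\smallskip
\emph{Step 3. A quotient algebra of small dimension.}
Let $|I|=2c$. There are $\binom{2c}{c}>\rho$ subsets $J\subset I$ of size $c$, so some nontrivial combination of these $X_J$ lies in $Z_c$. Choose a $J$ that occurs in it and multiply by $X_{I\setminus J}$. All other terms acquire a square and so fall into $U_{2c-1}$. Therefore $X_I\in U_{2c-1}+Z_{2c}$. By induction,
\[ U_i=U_{2c}+Z_i\qquad\text{for }2c\le i\le d\,. \]
In particular, if $F\in U_{2c}$ and $\pi(FU_{2c})=0$, then $\pi(FU_{2c+2})=0$. It follows that the natural maps
\[ M:=U_{2c}/Z_{2c}\longrightarrow U_{2c+1}/Z_{2c+1}\longrightarrow U_{2c+2}/Z_{2c+2} \]
are isomorphisms. Multiplication by the variables thus defines endomorphisms of $M$. They commute and satisfy the relations of $B$, as one sees in $U_{2c+2}/Z_{2c+2}$. The class of $1$ generates the resulting module, so $M$ is a quotient algebra of $B\otimes K(Y)$. It corresponds to a Galois stable set $E'$ of at most $\rho$ homomorphisms $\varphi_\varepsilon$. Since $\pi$ vanishes on $Z_{2c}$, we have $\pi=\sum_{\varepsilon\in E'}\eta'_\varepsilon\varphi_\varepsilon$ on $U_{2c}$, with $\eta'_\varepsilon\in K((q))$.

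\smallskip
\emph{Step 4. The sets $E$ and $E'$ meet.}
Extend $\eta$ and $\eta'$ by zero. If some $\eta_\varepsilon-\eta'_\varepsilon$ had a pole, then by \eqref{E:pi} the coefficients of the most negative power of $q$ would form a nonzero function on $E\cup E'$ that is orthogonal to all polynomials of degree at most $c$ in the $\varepsilon_{t,i}$. Its support has fewer than $2^c$ points. Repeatedly choose a coordinate that is nonconstant on the support and keep the smaller half. This produces a product of at most $c$ factors $\varepsilon_{t,i}$ or $1-\varepsilon_{t,i}$ that is nonzero at exactly one point of the support, a contradiction.

So an $\varepsilon\in E$ for which $\eta_\varepsilon$ has a pole lies in $E'$. Then $\varphi_\varepsilon$ has at most $\rho$ conjugates over $K(Y)$, which proves the proposition.
\end{proof}

We now take Theorem~\ref{T:geom} for granted.

\begin{proof}[Proof of Theorem \ref{T:main}]
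(1) Let $\Sigma$ consist of all large places, so that $h_\Sigma\ge h-\log20$. Take $c=\lceil\log_216s\rceil$ and $j=k=2d$. Then $\rho=4s$, and \eqref{E:hyp} holds when $h\ge Cs\log2s$. For fixed $v$, the map $t\mapsto t_{\alpha(t,v)}$ is injective and preserves the size of the orbit. So Proposition~\ref{P:Runge} and Theorem~\ref{T:geom} give the first bound. At most $L2^L$ parameters have $N(z,t)\le L$. Hence any $M$ parameters satisfy $\sum N(z,t)\gg M\log M$, and the second bound follows.

(2) Discarding the archimedean places with $|2z|_v<256$, we find a remaining place $v$ with $n_v\log|2z|_v\ge h/2s$. Choose $M\ge\#S_z(K)/4$ parameters whose itineraries at $v$ have the same terms $\alpha_1,\alpha_2$. For two of them, \eqref{E:b} gives
\[ (b_1-b_1')(1-b_1-b_1')=q\bigl((b_2-b_2')-(b_1-b_1')\bigr)\,. \]
By Lemma~\ref{L:series}, we get $|u-u'|_v\le16|q|_v$, without the factor $16$ if $v$ is finite. In either case $|u-u'|_v\le|2z|_v^{-1/2}$. The Vandermonde determinant of the $M$ values of $u$ does not change if we replace each power $u^l$ by the product of distinct $a_i$ that has degree $l$. This product has at most $\log_2M$ factors. Using \eqref{E:size} at the places other than $v$, we obtain from the product formula
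\[ \frac{M(M-1)h}{8s}\le M\log M+(h+\log3)M\log_2M\,. \]
Therefore $M\ll s\log2s$.

(3) Let $M$ be maximal with $(2M)^M\le s$, so that $M\sim\log s/\log\log s$, and choose $n$ with $M\le2^{n-1}<2M$. For every large integer $z$, the polynomial $f_t^n(z)-z\in\Q[t]$ has $2^{n-1}$ distinct roots. Any $M$ of them generate a field $K$ of degree at most $s$, and $|2z|_v>1$ only at the archimedean places of $K$. As in~(1), $\sum N(z,t)\gg M\log M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:exact}]
Take $s=26$, take $\Sigma$ and $c$ as above, and let $j=d$ and $k=(2s+2)d$. Then $\rho<27$, and \eqref{E:hyp} holds once $h$ exceeds an effective constant. By irreducibility (see Section~\ref{S:prop}), $t_\alpha$ has degree at least $27$ if $\alpha$ has period at least $6$. So $z$ has eventual period at most $5$ for every $t\in S_z(\Q)$, and then at most $3$ by \cite{Morton} and \cite{FPS}. These are the parameters counted in the proof of \cite[Thm.~3]{FS}.
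\end{proof}

\begin{remark*}
One need not use all the large places. If $s'$ of them carry a proportion $\theta$ of the height, then the choice $k=2d$, $\ell=\lceil2/\theta\rceil k$ gives $\sum N(z,t)\ll\log(2s'/\theta)$ as soon as $h\ge C\theta^{-2}s'\log(2s'/\theta)$, however many other bad places there are.
\end{remark*}

\section{Properties of the dynatomic curves}\label{S:prop}

From now on $z$ is a coordinate. Let $\Omega=\Omega_{m,n}$ be the set of itineraries of type $(m,n)$, and put $N=m+n$. If $\nu(n)\ge2^{n-1}$ is the number of binary sequences of exact period $n$, then $\#\Omega=2^{\max(m,1)-2}\nu(n)$. Hence $2^{N-3}\le\#\Omega\le2^{N-1}$.

The closure in $\C^2$ of the set of pairs $(z,t)$ with orbit of type $(m,n)$ is a smooth irreducible curve. This is due to Douady, Hubbard and Bousch; see \cite[Thm.~1.2 and \S2]{Gao}. Let $\cX$ be its smooth projective model over $\Q$. The points of $\cX$ over $z=\infty$, which we call \emph{cusps}, are given by the series $t_\alpha$ with $\alpha\in\Omega$. They are rational, and $z$ is unramified there.

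Let $G$ be the Galois group over $\Q(z)$ of the field generated by all the $t_\alpha$. This field lies in $\Q((q))$, so $G$ is also the Galois group over $\C(z)$. It acts transitively on each $\Omega$. A \emph{block system} is a $G$-invariant partition $\Gamma$ of $\Omega$. It corresponds to an intermediate cover $\cX\to\cX_\Gamma\to\mathbb{P}^1$ defined over $\Q$, and the cusps of $\cX_\Gamma$ are the blocks.

Let $A=\F_2[T]$. The \emph{Carlitz module} is the action of $A$ on $\F_2[Y]$-algebras given by $T*x=x^2+Yx$. For $0\ne\fn\in A$, the roots of $\fn*x=0$ form a module isomorphic to $A/\fn$, and their Galois group over $\F_2(Y)$ is $(A/\fn)^\times$; see \cite{Hayes}. We define
\[ \theta(\alpha)=(1+T)\sum_{i\ge0}\alpha_iT^{-i-1}=\sum_{i\ge0}(\alpha_i+\alpha_{i+1})T^{-i-1}\,. \]
This is a bijection from the set of itineraries to $\F_2(T)/A$.

\begin{lemma}\label{L:Carlitz}
The map $\theta(\alpha)\mapsto u_\alpha\bmod2$ is an isomorphism of $A$-modules from $\F_2(T)/A$ to the torsion of the Carlitz module. If $\fn$ kills $\theta(\alpha)$ for all $\alpha$ in a finite union of sets $\Omega_{m,n}$, and $g\in A$ is prime to $\fn$, then some element of $G$ acts on this union by $\theta\mapsto g\theta$.
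\end{lemma}

\begin{proof}
Let $\Lambda$ be the $A$-module of all $x\in\F_2((q))$ such that $T^i*x\in q^{-1}\F_2[[q]]$ for all $i\ge0$. Send $x\in\Lambda$ to $\sum c_iT^{-i-1}\in\F_2((1/T))/A$, where $c_i$ is the coefficient of $q^{-1}$ in $T^i*x$. This map is $A$-linear. It is injective, since $T$ lowers the order of a nonzero element of $\F_2[[q]]$ by one. By \eqref{E:a} we have $T^i*u\equiv a_{i+1}-a_i\bmod2$, so $u_\alpha\bmod2$ lies in $\Lambda$ and is sent to $\theta(\alpha)$. Counting $\fn$-torsion points gives the first statement.

Let $\mathcal O$ be the $\Z[Y]$-algebra generated by the $u_\alpha$ in the given union. It is integral over $\Z[Y]$, which is therefore its ring of $G$-invariants. The kernel $\mathfrak P$ of $\mathcal O\to\F_2((q))$ is a prime over $(2)$. Its stabilizer in $G$ surjects onto the automorphism group of the residue field extension \cite[Ch.~V, \S2, Thm.~2]{Bourbaki}. This gives the second statement.
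\end{proof}

For $\alpha\in\Omega_{m,n}$ we can write
\[ \theta(\alpha)=Q/\fm\,,\qquad \fm=T^m\,\frac{T^n-1}{T-1}\,,\qquad \deg Q<\deg\fm=N-1\,. \]
We call $Q\in A/\fm$ the \emph{label} of $\alpha$. The first $1$ in $\alpha$ has index $N-1-\deg Q$, and $Q(0)=1$ when $m\ge1$. By Lemma~\ref{L:Carlitz}, multiplication of labels by a unit of $A/\fm$ preserves every block system.

\section{The real argument}\label{S:real}

Let $\gamma_\alpha$ be the component of $\cX(\R)\setminus\{\text{cusps}\}$ that contains the points $(z,t_\alpha(z))$ with $z$ large and positive. It is an open arc. Let $\mu(\alpha)$ be the infimum of $z$ on $\gamma_\alpha$. If $\mu(\alpha)>-\infty$, then $z\to+\infty$ at both ends of the arc, so the second end is a cusp $\alpha^*\ne\alpha$.

\begin{lemma}\label{L:arcs}
Suppose that $\mu(\alpha)>-\infty$ and that a block system $\Gamma$ separates $\alpha$ from $\alpha^*$. Then $\cX_\Gamma\to\mathbb{P}^1$ is ramified over $\mu(\alpha)$, and $\mu(\xi)\ge\mu(\alpha)$ for all $\xi$ in the block of $\alpha$.
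\end{lemma}

\begin{proof}
All these $\gamma_\xi$ map into the same arc $\gamma$ of $\cX_\Gamma(\R)\setminus\{\text{cusps}\}$. The image of $\gamma_\alpha$ approaches two different cusps, so it is all of $\gamma$. Hence $z$ attains the minimum $\mu(\alpha)$ on $\gamma$.
\end{proof}

Consider a real point $(z,t)$ of $\cX$ and write $x_i=f_t^i(z)$. The orbit lies in $[-\beta,\beta]$, where $\beta$ is the larger real fixed point of $f_t$. Put $\kappa=\beta(2-\beta)$ and $\delta_i=\beta-|x_i|$. Then
\begin{equation}\label{E:real}
 \beta-x_{i+1}=\delta_i(2\beta-\delta_i)\,,\qquad \beta+x_{i+1}=x_i^2+\kappa\,.
\end{equation}
For $\beta\ge3/2$ and $L\ge1$ we have, with an absolute constant $C_2$,
\begin{align}
 \delta_i&\ge\beta(2\beta)^{-L}&&\text{if }x_{i+L}\le0\,,\label{E:lower}\\
 \delta_i&\le C_2\beta(2\beta)^{-L}&&\text{if }x_{i+1},\dots,x_{i+L}\ge0\,.\label{E:upper}
\end{align}
The first inequality follows by iterating $\beta-x_{i+1}\le2\beta\delta_i\le2\beta(\beta-x_i)$. For the second, \eqref{E:real} gives $\delta_{i+L-l}\le\beta^{1-l}$, and then $\beta\ge\delta_{i+L}\ge\delta_i(2\beta)^L\prod_{l\ge1}(1-\beta^{-l}/2)$.

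We say that the point \emph{has signs} $\alpha$ if $(-1)^{\alpha_i}x_i>0$ for all $i$, and \emph{weak signs} $\alpha$ if these numbers are nonnegative. Each is a finite set of conditions. Since $x_i=z(1-2b_i)$, the point $(z,t_\alpha(z))$ has signs $\alpha$ for large $z$. Let $D(\alpha)$ be the supremum of the $J$ such that $\alpha$ begins with $J$ zeros and also contains a $1$ followed by $J$ zeros. We assume from now on that $N$ is large.

\begin{lemma}\label{L:depth}
If $D(\alpha)\le J$ and $z_0\ge2-4^{-J}/10$, then $\gamma_\alpha$ contains a point with $z=z_0$ and signs $\alpha$.
\end{lemma}

\begin{proof}
Suppose that a point with $z\ge z_0$ has weak signs $\alpha$ and that $x_i=0$. Then $\kappa\ge0$ by \eqref{E:real}, so $z\le\beta\le2$. We have $x_{i+1}<0$, and both $\delta_0$ and $\delta_{i+1}=\kappa$ are at most $4^{-J}/5$. By \eqref{E:lower}, each of $x_0$ and $x_{i+1}$ is followed by $J+1$ positive terms. This contradicts $D(\alpha)\le J$. So the signs stay equal to $\alpha$ as we follow $\gamma_\alpha$, as long as $z\ge z_0$. Since the arc cannot return to the cusp $\alpha$ with $z>0$, it reaches $z=z_0$.
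\end{proof}

\begin{lemma}\label{L:flip}
There is an absolute constant $L_0$ with the following property. Let $\alpha,\alpha'\in\Omega$ differ exactly on $\Pi$, where $\Pi=\{p\}$ with $p<m$, or $\Pi=\{p,p+n,\dots\}$ with $m\le p<N$. Let $L>L_0$, and suppose that in both sequences
\begin{enumerate}[\upshape(a)]
\item the first $L$ terms are zero;
\item the term of index $p+1$ is $1$ and is followed by $L$ zeros;
\item every $1$ of index $i$ with $i-1\notin\Pi$ is followed by another $1$ within $L-L_0$ steps.
\end{enumerate}
Then $\mu(\alpha)\ge2-O(4^{-L})$ and $\alpha^*=\alpha'$.
\end{lemma}

\begin{proof}
Let $U\subseteq\gamma_\alpha$ be the set of points with $\beta\ge3/2$ and weak signs $\alpha$ or $\alpha'$. It is closed and nonempty. On $U$, conditions (a) and (b) together with \eqref{E:real} and \eqref{E:upper} give
\[ \delta_0\le C_2\beta(2\beta)^{1-L}\,,\qquad \kappa\le\delta_{p+1}\le C_2\beta(2\beta)^{-L}\,. \]
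In particular, $2-\beta\le C_23^{-L}$. So for large $L_0$ we have $\beta>3/2$ and $(2\beta)^{-L}\ll4^{-L}$, and therefore $z=\beta-\delta_0\ge2-O(4^{-L})$.

Let $i\notin\Pi$. Then $\beta+x_{i+1}\ge\beta(2\beta)^{L_0-L}$. This is clear if $x_{i+1}\ge0$, and it follows from (c) and \eqref{E:lower} otherwise. If $3^{L_0}>C_2$, we conclude that $x_i^2=\beta+x_{i+1}-\kappa>0$. Since the $x_i$ with $i\in\Pi$ are all equal, $U$ is open, and so $U=\gamma_\alpha$. Thus $\alpha^*\in\{\alpha,\alpha'\}$, which means that $\alpha^*=\alpha'$.
\end{proof}

Here is the main example. Let $n$ be large, and let $Q\in A$ satisfy $Q(0)=1$ and $2\le\deg Q\le n/4+2$. Let $\alpha_Q$ consist of $m$ zeros followed by repetitions of the word of length $n$ that lists the coefficients of $Q$ in descending order, padded by zeros on the left. Then $\alpha_Q$ lies in $\Omega$ and has label $Q$. Lemma~\ref{L:flip} applies with $p=N-2$ and $L=n-1-\deg Q$, and it gives
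\begin{equation}\label{E:Q}
 \alpha_Q^*=\alpha_{Q+T}\,,\qquad \mu(\alpha_Q)\ge2-O(4^{\deg Q-n})\,.
\end{equation}

In each $\Omega$ we now single out an itinerary $\sigma$ to which Lemma~\ref{L:flip} applies.
\begin{enumerate}[(i)]
\item If $m\le n+2L_0+8$, let $\sigma=\alpha_{T^2+T+1}$, with $L=n-3$.
\item If $m>n+2L_0+8$ and $n\ge2$, let $p=\lfloor N/2\rfloor$ and $L=p-3$, and let $\sigma$ have its ones at $p+1$ and at $N-1+ln$ for $l\ge0$.
\item If $n=1$, let $p=L=m-2$, and let $\sigma$ have a single $1$, at $p+1$.
\end{enumerate}
In cases (ii) and (iii), $\sigma^*$ differs from $\sigma$ only at $p$.

\begin{proposition}\label{P:separate}
Suppose that a block system $\Gamma$ separates $\sigma$ from $\sigma^*$. Then some element of $G$ acts nontrivially on $\Gamma$ and moves only $O(N)$ blocks. If $2m<n$, then the blocks have size $O(1)$.
\end{proposition}

\begin{proof}
Choose $J=L-O(1)$ with $2-4^{-J}/10<\mu(\sigma)$, and let $\cB=\{\alpha\in\Omega:D(\alpha)>J\}$. By Lemma~\ref{L:depth}, the fiber of $\cX$ over $\mu(\sigma)$ has at least $\#\Omega-\#\cB$ points. So the local monodromy there moves at most $2\#\cB$ elements of $\Omega$. By Lemma~\ref{L:arcs}, it acts nontrivially on $\Gamma$, and the block of $\sigma$ is contained in $\cB$. It remains to bound $\#\cB$. Recall that an element of $\Omega$ is determined by its first $N$ terms.

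If $n=1$, then $J=N-O(1)$ and $\#\cB\ll1$. Let $n\ge2$, so that $J\ge\max(n,N/2)-O(1)$. There are $O(N)$ elements of $\cB$ for which both runs of $J$ zeros occur among the first $N$ terms. For any other element, the second run extends beyond index $N-1$. It cannot contain a whole period, so it lies in the periodic part. This leaves $O(n)$ choices for the periodic word. It also forces $n>J$, hence $m\le J+O(1)$, which leaves $O(1)$ choices for the first $m$ terms. So $\#\cB\ll N$.

Finally, let $2m<n$ and $\alpha\in\cB$; now $J=n-O(1)>m$. If $m\ge1$, then $\alpha_{m-1}=0$, and so $\alpha_{N-1}=1$. The ones among the first $N$ terms lie in $[J,N-1]$, an interval shorter than $J$. The long run must therefore be the one that follows index $N-1$. By periodicity, $\alpha$ begins with $m+J=N-O(1)$ zeros. This also holds when $m=0$, and hence $\#\cB\ll1$.
\end{proof}

\begin{proposition}\label{P:longperiod}
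Let $2m<n$. If $\sigma$ and $\sigma^*$ lie in the same block of a block system, then the blocks have at least $2^{N/7}$ elements.
\end{proposition}

\begin{proof}
Write $\sim$ for the induced equivalence relation on labels. With $Q_0=T^2+T+1$ and $Q_1=T^2+1$, the hypothesis says that $Q_0\sim Q_1$. Put $Q_*=Q_1$ if $Q_0\mid\fm$, and $Q_*=1$ otherwise. Let $P$ be irreducible of degree $r=\lfloor n/4\rfloor$ with $P\nmid\fm$.

We claim that $Q_*P$ is equivalent to a label of degree at least $N-3$. Suppose first that $Q_0\nmid\fm$. Multiplying $Q_0\sim Q_1$ by the unit $P/Q_0$ gives $P\sim R$, where $Q_0R\equiv Q_1P\bmod\fm$. This congruence is not an equality, since $Q_0\nmid Q_1P$. So $\deg R\ge N-3$. Suppose next that $Q_0\mid\fm$. There is a unit $g\ne1$ of $A/\fm$ with $g\equiv1\bmod\fm/Q_0$. It fixes $Q_0P$, and $Q_0P\sim Q_1P$, so $Q_1P\sim gQ_1P$. The difference of these two labels is a nonzero multiple of $\fm/Q_0$. This proves the claim.

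An itinerary $\xi$ with such a label has $D(\xi)\le2$. By Lemma~\ref{L:depth} and \eqref{E:Q}, it satisfies $\mu(\xi)<\mu(\alpha_{Q_*P})$. Lemma~\ref{L:arcs} now shows that $Q_*P\sim Q_*P+T$, and hence
\[ Q_*\sim Q_*+T/P\,. \]
The elements $T/P$ of $A/\fm$ are distinct for distinct $P$. Since $r\ge N/6-1$, the number of choices for $P$ is at least $2^r/2r-N\ge2^{N/7}$.
\end{proof}

\section{The $2$-adic argument}\label{S:2adic}

For long preperiods we use the reduction of $\cX$ modulo $4$.

\begin{proposition}\label{P:longtail}
Let $m\ge3$, and let $\Gamma$ be a block system whose blocks have fewer than $2^{m-1}$ elements. Then the blocks have at most two elements, and $\Gamma$ separates $\sigma$ from $\sigma^*$.
\end{proposition}

\begin{proof}
Put $e=2^{m-1}$. Let $W$ be the ring of Witt vectors of $\overline{\F}_2$, let $R=W[[Y]]$, and let $\overline R$ be the integral closure of $R$ in an algebraic closure of its fraction field. Let $\mathcal O$ and $\mathfrak P$ be as in the proof of Lemma~\ref{L:Carlitz}. Since $G$ permutes the primes of $\mathcal O$ over $(2)$ transitively, we can embed $\mathcal O$ in $\overline R$ so that a prime over $(2)$ pulls back to $\mathfrak P$. The ring $\overline R$ is local. Let $r(\alpha)\in\overline{\F}_2$ be the residue of $u_\alpha$, and call the fibers of $r$ on $\Omega$ \emph{clusters}. The absolute Galois group $G_0$ of the fraction field of $R$ acts on $\Omega$ through $G$ and preserves each cluster.

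\smallskip
\emph{Step 1. A local equation.}
For $\alpha\in\Omega$, the series $u_\alpha$ is a root of the separable polynomial
\[ F=f_t^{m-1}(z)+f_t^{N-1}(z)=Y+a_{m-1}+a_{N-1}\,. \]
Put $w=a_n$. Modulo $2$ we have
\begin{equation}\label{E:mod2}
 w\equiv(1+T+\dots+T^{n-1})*u\,,\qquad F\equiv Y+T^{m-1}*w\,.
\end{equation}
Let $r=r(\alpha)$. By \eqref{E:mod2}, at the closed point $2=Y=0$, $u=r$ of $W[Y,u]$ we have $w=0$ and $\partial w/\partial u=1$. So the completed local ring there is $W[[Y,w]]$. Its quotient by $F$ is isomorphic to $W[[w]]$ and is free of rank $e$ over $R$. This quotient is a domain, so it equals $R[u_\alpha]$, and the cluster of $\alpha$ has $e$ elements.

Now set $Y=0$. Then $a_{N-2}\equiv w^{e/2}+a_{m-2}\bmod2$. Squaring and adding $u$, we find that
\[ F(0,w)=w^e+2H_r(w)\,,\qquad H_r\equiv a_{m-1}+a_{m-2}w^{e/2}\bmod2\,. \]
Modulo $(2,Y)$, each $a_i$ is the additive polynomial $\bar a_i(u)=u+u^2+\dots+u^{2^{i-1}}$. So $u-r$ is a series in $w+w^2\F_2[[w]]$ that does not depend on $r$. It follows that
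\begin{equation}\label{E:H}
 H_r(w)\equiv\bar a_{m-1}(r)+\bar a_{m-2}(r)w^{e/2}+H(w)\bmod2\,,
\end{equation}
where $H\in w+w^2\F_2[[w]]$ does not depend on $r$.

\smallskip
\emph{Step 2. The group $G_0$ is doubly transitive on each cluster.}
Let $\mathfrak M$ be the maximal ideal of $W[[Y,w,w']]$, and put
\[ F^\sharp=\frac{F(Y,w)-F(Y,w')}{w-w'}\,. \]
Since $m\ge3$, \eqref{E:mod2} shows that $F\equiv Y$ and $F^\sharp\equiv0$ modulo $(2,\mathfrak M^2)$. By \eqref{E:H}, the constant term of $F^\sharp$ is $2$ modulo $4$, so $F^\sharp\equiv2\bmod\mathfrak M^2$. Therefore $W[[Y,w,w']]/(F,F^\sharp)$ is a regular local ring, and hence a domain. Its generic fiber over $R$ parametrizes the ordered pairs of distinct elements of the cluster, which proves the claim. In particular, a block of $\Gamma$ meets each cluster at most once.

\smallskip
\emph{Step 3. If $\alpha\ne\alpha'$ lie in one block, then $r(\alpha)-r(\alpha')=1$.}
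Write $r,r'$ for the two residues. By Step~2, $r\ne r'$, and $\alpha$ and $\alpha'$ have the same stabilizer in $G_0$. So the regular rings $R[u_\alpha]$ and $R[u_{\alpha'}]$ have the same fraction field and are equal. Call this ring $R'$, and let $w,w'\in R'$ be the two values of $a_n$.

In the domain $R'/2=\overline{\F}_2[[w]]$ we have $T^{m-1}*w=T^{m-1}*w'=Y\ne0$ and $T*Y=0$. So $w$ and $w'$ both generate the $T^m$-torsion, and $w'=g*w$ for some $g\in A$ with $g(0)=1$. In $R''=R'/(4,Y)$ this gives
\[ w'\equiv w(1+w\chi(w))\bmod2\qquad\text{with }\chi\in\Z[w]\,. \]
Since $e$ is even, $(w')^e=w^e(1+w\chi)^e$ in $R''$. We have $w^e\in2R''$, and hence also $(1+w\chi)^e\in1+2R''$. So $(w')^e=w^e$, that is, $2H_r(w)=2H_{r'}(w')$ in $R''$. As $R'/Y$ is free over $W$, we conclude that
\[ H_r(w)=H_{r'}\bigl(w(1+w\chi(w))\bigr)\qquad\text{in }\overline{\F}_2[w]/(w^e)\,. \]
Compare the coefficients of $1$ and of $w^{e/2}$, using \eqref{E:H}. We get $\bar a_{m-1}(r-r')=0$ and $\bar a_{m-2}(r-r')\in\F_2$. Since $u=\bar a_{m-1}(u)+\bar a_{m-2}(u)^2$, it follows that $r-r'\in\F_2$, as claimed.

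\smallskip
Step~3 shows that the blocks have at most two elements. On residues, $T$ acts by squaring. So a torsion point killed by a power of $T$ has residue $0$. The converse holds as well, because $\fn*x$ is separable modulo $Y$ when $\fn(0)=1$. In cases (ii) and (iii), $\theta(\sigma)-\theta(\sigma^*)$ is killed by $T^{p+1}$, so $r(\sigma)=r(\sigma^*)$. In case (i) this difference is $T/\fm$. If its residue were $1$, then $(T+1)T/\fm$ would have residue $0$, which is impossible for $n\ge3$. So in all cases $\sigma$ and $\sigma^*$ lie in different blocks.
\end{proof}

\section{Proof of Theorem \ref{T:geom}}\label{S:group}

We need the following theorem of Bochert and Babai: in a primitive group of degree $b$ that does not contain the alternating group, every nontrivial element moves $\gg\sqrt b$ points. See \cite{Babai} and \cite[Thms.~5.3A and~5.4A]{DM}.

\begin{proposition}\label{P:alt}
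For large $N$, there is a block system $\Gamma$ on $\Omega_{m,n}$, with blocks of size $O(1)$, with the following property. The set $\Gamma$ is partitioned into sets $\Delta$ of equal size $b\gg2^{N/7}$, and $\prod_\Delta\Alt(\Delta)$ is the unique minimal normal subgroup of the group induced by $G$ on $\Gamma$.
\end{proposition}

\begin{proof}
Among the block systems with blocks of size less than $2^{N/7}$, let $\Gamma$ be one whose blocks are as large as possible. If $2m<n$, we apply Propositions~\ref{P:longperiod} and~\ref{P:separate}. Otherwise $m\ge N/3$, and we apply Propositions~\ref{P:longtail} and~\ref{P:separate}. In both cases the blocks have size $O(1)$, and the group $H$ induced on $\Gamma$ contains an element $\tau\ne1$ that moves $O(N)$ points.

Let $\Delta\subseteq\Gamma$ be a minimal block for $H$ with more than one point; we allow $\Delta=\Gamma$. By the choice of $\Gamma$, its size $b$ satisfies $b\gg2^{N/7}$. So $\tau$ lies in the normal subgroup $H_0$ that preserves every translate of $\Delta$, and we may assume that $\tau$ acts nontrivially on $\Delta$. The stabilizer of $\Delta$ is primitive on $\Delta$, so it induces at least $\Alt(\Delta)$, by the theorem quoted above. The same then holds for its normal subgroup $H_0$. Hence $H_1=[H_0,H_0]$ induces exactly the alternating group on each translate of $\Delta$. It contains a commutator with $\tau$ that is nontrivial on $\Delta$ and moves $O(N)$ points.

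Let $l$ be the number of translates on which $H_1$ acts with the same kernel as on $\Delta$. Our commutator is nontrivial on all of them, so $l\ll N$. Every automorphism of $\Alt(\Delta)$ is induced by a permutation of $\Delta$. So having the same stabilizer in $H_1$ is an $H$-invariant equivalence relation on $\Gamma$ with classes of size $l$. The choice of $\Gamma$ forces $l=1$. The kernels are therefore distinct, and $H_1$ is the full product of the alternating groups, by Goursat's lemma.

As $H$ permutes the factors transitively, $H_1$ is a minimal normal subgroup. Any other would centralize $H_1$. But the centralizer is trivial, since distinct points have distinct stabilizers in $H_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:geom}]
The types with $N$ bounded contribute $O(1)$ to the sum, so we may discard them. For each remaining type, let $\Gamma_{m,n}$ be as in Proposition~\ref{P:alt}, and let $G_{m,n}$ be the kernel of the action of $G$ on it.

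We first show that only $O(1)$ types can share a kernel. Suppose that $G_{m,n}=G_{m',n'}$. The minimal normal subgroup of the quotient determines the size of $\Gamma_{m,n}$, so $\#\Gamma_{m,n}=\#\Gamma_{m',n'}$. Hence $m+n=m'+n'+O(1)$. Now consider the $g\in A$ that are congruent to $1$ modulo $T^{m+1}(T^n-1)(T^{n'}-1)$. By Lemma~\ref{L:Carlitz}, they give elements of $G$ that act trivially on $\Omega_{m,n}$ and have orbits of size at least $2^{m'-m-1}$ on $\Omega_{m',n'}$. These orbits lie in the blocks of $\Gamma_{m',n'}$, so $m'\le m+O(1)$. By symmetry, $m'-m$ and $n'-n$ are bounded.

For each kernel, we keep only the type that contributes most to $\sum_{t\in\cA}N(z,t)$. This loses at most a constant factor. Number the remaining types so that their kernels $G_1,G_2,\dots$ have nondecreasing index in $G$. Write $N_j,\Gamma_j,b_j$ for the data attached to the $j$th type, and $M_j$ for the number of elements of $\cA$ of this type.

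For $i<j$ we have $G_i\not\subseteq G_j$. So the image of $G_i$ in $G/G_j$ is a nontrivial normal subgroup, and it contains the product of alternating groups from Proposition~\ref{P:alt}. This product is perfect. Taking iterated commutators, we see that it is contained in the image of $G_1\cap\dots\cap G_{j-1}$ as well.

The elements of $\cA$ of the $j$th type give $\gg M_j$ distinct points of $\Gamma_j$. For large $b$, the orbit of a tuple of $l$ distinct points under the alternating group of degree $b$ has at least $\frac12b(b-1)\cdots(b-l+1)\ge b^{l/2}$ elements. Finally, $[\C(z)(\cA):\C(z)]$ is the size of the $G$-orbit of $\cA$, viewed as a tuple. Therefore
\[ \log\,[\C(z)(\cA):\C(z)]\gg\sum_jM_j\log b_j\gg\sum_jM_jN_j\,.\qedhere \]
\end{proof}

\end{document}
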